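\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\calo}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\db}{\bar\partial}
\newcommand{\tM}{\widetilde M}
\newcommand{\tg}{\widetilde g}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\coker}{\operatorname{coker}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\qedsymbol}{\rule{4pt}{4pt}}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\qed\par\medskip}
\numberwithin{equation}{section}

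\begin{document}

\begin{center}
{\Large\bf A short proof of the vanishing theorems for\\[3mm]
locally conformally hyperk\"ahler manifolds}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.8\linewidth}\small
{\bf Abstract}\\
Let $M$ be a compact locally conformally hyperk\"ahler manifold which is
not hyperk\"ahler. It is known that $M$ has no holomorphic forms of positive
degree, that $H^q(\calo_M)=0$ for $q>1$, and that
$\dim H^1(\calo_M)=b_1(M)=1$. We give a short proof which uses neither
the Gauduchon metric nor the geometry of Vaisman manifolds. The Laplacian
of the K\"ahler covering gives an operator of index zero on $M$, whose
kernel bounds the Hodge numbers. This kernel is found from the
formulas of Bochner and Stokes. The proof applies to Einstein-Weyl locally
conformally K\"ahler manifolds as well, and more generally whenever the
K\"ahler covering has non-negative Ricci curvature.
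\end{minipage}
\end{center}

{\small\tableofcontents}

\section{Introduction}

The cohomology of a locally conformally hyperk\"ahler manifold is usually
computed by choosing a special metric in its conformal class and studying
a transversally K\"ahler foliation associated with this metric. We show that
the vanishing theorem of Verbitsky \cite[Theorem 1.1]{V} can be obtained
directly from the K\"ahler metric of the universal covering.

\subsection{Definitions and an example}

Manifolds are assumed to be connected. Let $(M,I,g)$ be a Hermitian manifold of
complex dimension $n\geq 2$. It is {\bf locally conformally K\"ahler (LCK)}
if there are a torsion-free connection $\nabla$ and a closed 1-form
$\theta$, the {\bf Lee form}, such that
\[
\nabla I=0,\qquad \nabla g=g\otimes\theta .
\]
An LCK manifold is {\bf Einstein-Weyl} if the symmetric part of the Ricci
tensor of $\nabla$ is pointwise proportional to $g$. It is {\bf locally
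conformally hyperk\"ahler (LCHK)} if $I$ is a part of a $\nabla$-parallel
hypercomplex structure $I,J,K$ for which $g$ is quaternionic Hermitian.

The example to keep in mind is the quotient of $\C^n\setminus 0$ by
$z\mapsto 2z$, with the metric $|z|^{-2}|dz|^2$ and the flat connection.
This Hopf manifold is Einstein-Weyl, and for even $n$ it is LCHK.

\subsection{The vanishing theorem}

\begin{theorem}\label{main}
Let $M$ be a compact LCHK manifold which is not hyperk\"ahler, or a compact
Einstein-Weyl LCK manifold which is not K\"ahler. Then the following holds
for the complex manifold $(M,I)$.
\begin{description}
\item[(i)] $H^0(M,\Omega^p)=0$ for all $p>0$.
\item[(ii)] $H^q(\calo_M)=0$ for all $q>1$, and $\dim H^1(\calo_M)=1$.
\item[(iii)] $b_1(M)=1$.
\end{description}
\end{theorem}

\begin{pf}
By Claim \ref{flat}, the Lee form is not exact and the K\"ahler covering
is Ricci-flat. Now apply Theorems \ref{holo} and \ref{coho}.
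\end{pf}

\subsection{Earlier proofs}

Theorem \ref{main} is not new; the purpose of this paper is its proof.
The proof in \cite{V} starts with the Gauduchon metric \cite{G2} and the
theorem that its Lee form is parallel \cite{G3}. In other words,
$M$ is a Vaisman manifold. Kodaira identities are then developed
transversally to the canonical foliation of $M$, and combined with Tsukada's
description of the $\db$-harmonic forms on Vaisman manifolds \cite{T}.

The shortest earlier proof known to us is due to Alexandrov and Ivanov
\cite[Theorem 1.3]{AI2}; see also \cite{AI1}. It covers
non-negative Ricci curvature too, and it also starts with a Vaisman metric.
Part (i) is obtained from the positivity of the mean curvature of the Chern
connection. Parts (ii) and (iii) are then read off from Tsukada's relations
\[
h^{0,q}=h^{q,0}+h^{q-1,0}\quad (q\leq n-1),\qquad b_1=2h^{1,0}+1 .
\]
Most of the work is thus contained in the existence of a Vaisman metric and in
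Tsukada's theorem. The later computations of the Dolbeault cohomology of
Vaisman manifolds \cite{K,OV} use the Lee flow and the
Hodge-Lefschetz theory of the basic cohomology. Part (iii) goes
back to Pedersen and Swann \cite{PS}.

\subsection{The method}

None of these results is used below. Let $\Box$ be the Dolbeault Laplacian of
the K\"ahler covering, and $\HH^q$ the space of $(0,q)$-forms on $M$
whose lifts are annihilated by $\Box$. We make two observations.

First, a multiple of $\Box$ descends to $M$. There it need not be
self-adjoint, but it has index zero. As $\Box$ commutes with $\db$, this
gives
\[
\dim H^q(\calo_M)\leq\dim\HH^q+\dim\HH^{q-1}
\]
on any compact LCK manifold (Proposition \ref{bound}).

Second, if the covering has $\Ric\geq0$, the length of a form in $\HH^q$ is
subharmonic. For $1\leq q\leq n-1$, a suitable power of the length has
a Laplacian which descends to an exact non-negative measure on $M$. This
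forces the form to vanish (Lemma \ref{liouville}).

From outside we need only textbook facts: the local K\"ahler identities,
Schur's lemma, the maximum principle, Serre duality, and the invariance of the
index under lower order perturbations. Some of the devices have precedents.
Gauduchon constructed his metric by combining the vanishing of an index with the
maximum principle \cite{G1}; we apply this idea to forms, using the fact that
$\Box$ commutes with $\db$. The equality $\HH^0=\C$ is a special case of
\cite[Proposition 4.1]{MP}. Working with powers of the length of a harmonic
form is a standard part of the Bochner technique, see e.g.\ \cite{Y}.

We do not reprove the other results of \cite{V}, such as the structure theorems
or the variant of (ii) under an assumption on the canonical
bundle of a Vaisman manifold \cite[Theorem 8.4]{V}.

\section{The K\"ahler covering}

In this Section we fix the notation and recall why the covering in
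Theorem \ref{main} is Ricci-flat.

Let $M$ be a compact LCK manifold, $\dim_\C M=n\geq2$, and let $\tM$ be its
universal covering, with deck group $\Gamma$. We identify tensors on $M$ with
$\Gamma$-invariant tensors on $\tM$. Write $\theta=df$ on $\tM$ and put
\[
\tg:=e^{-f}g .
\]
Then $\nabla\tg=0$. Hence $\nabla$ is the Levi-Civita connection of $\tg$, and
$\tg$ is K\"ahler. We call $(\tM,\tg)$ {\bf the K\"ahler covering} of $M$,
and denote its K\"ahler form by $\tom$. For $\gamma\in\Gamma$ the function
$\gamma^*f-f$ is constant, so
\begin{equation}\label{chi}
\gamma^*e^{-f}=\chi(\gamma)\,e^{-f},\qquad \gamma^*\tg=\chi(\gamma)\,\tg
\end{equation}
for a character $\chi:\Gamma\to\R^{>0}$. This character is trivial exactly
when $\theta$ is exact on $M$, and in that case $\tg$ descends to $M$.

\begin{claim}\label{flat}
Under the assumptions of Theorem \ref{main}, $\theta$ is not exact and
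$\Ric(\tg)=0$.
\end{claim}

\begin{pf}
If $\theta$ were exact, $\tg$ would be a hyperk\"ahler (respectively,
K\"ahler) metric on $M$. In the LCHK case $\tg$ is hyperk\"ahler, and therefore
Ricci-flat. In the Einstein-Weyl case $\Ric(\tg)=\lambda\tg$, where $\lambda$ is
constant by Schur's lemma. Homotheties preserve the Ricci tensor, so
$\lambda=\chi(\gamma)\lambda$ for all $\gamma$. Since $\chi\neq1$, we get
$\lambda=0$.
\end{pf}

From now on, lengths, adjoints and Laplacians are taken on $\tM$ with respect
to $\tg$. On functions, $\Delta=\operatorname{div}\operatorname{grad}$.
With $d^c=\sqrt{-1}(\db-\partial)$, this means
\begin{equation}\label{trace}
n\,dd^cv\wedge\tom^{n-1}=(\Delta v)\,\tom^n .
\end{equation}

\section{Automorphic subharmonic functions}

This Section contains the only integration in the paper.

\begin{definition}
A function $u$ on $\tM$ has {\bf weight} $k\in\R$ if
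$\gamma^*u=\chi(\gamma)^{-k}u$ for all $\gamma\in\Gamma$.
\end{definition}

By \eqref{chi}, if $\alpha$ is a $q$-form on $M$, its length $|\alpha|$ has
weight $q/2$.

\begin{lemma}\label{liouville}
Assume that $\theta$ is not exact. Let $u\geq0$ be a continuous function on
$\tM$ of weight $k$, where $0<k<n-1$. Suppose that on the open set
$U=\{u>0\}$ the function $u$ is smooth and satisfies $\Delta u\geq0$.
Then $u=0$.
\end{lemma}

\begin{pf}
Let $s:=(n-1)/k>1$ and $v:=u^s$. On $U$ we have
\begin{equation}\label{power}
\Delta v=su^{s-1}\Delta u+s(s-1)u^{s-2}|du|^2\geq s(s-1)u^{s-2}|du|^2\geq0 .
\end{equation}
It follows that $\Delta v\geq0$ on all of $\tM$, in the sense of distributions.
Indeed, take a smooth convex function $\varphi$ with $\varphi(t)=0$ for
$t\leq1$ and $\varphi(t)=t-2$ for $t\geq3$. The functions
$\varepsilon\varphi(v/\varepsilon)$ are smooth and subharmonic on $\tM$, and
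they converge uniformly to $v$ as $\varepsilon\to0$.

Since $v$ has weight $n-1$, the continuous form $\Psi:=v\,\tom^{n-1}$ is
$\Gamma$-invariant, that is, it is a form on $M$. By \eqref{trace} and
$d\tom=0$, the current $dd^c\Psi$ lifts to $\frac1n(\Delta v)\,\tom^n$, so it
is a non-negative measure on $M$. It is exact and $M$ is compact, so its
total mass is zero. Therefore $\Delta v=0$, and \eqref{power} gives $du=0$
on $U$.

Thus for every $a>0$ the set $\{u=a\}$ is both open and closed, and $u$ is
constant. As $\chi\neq1$, a constant of weight $k\neq0$ is zero.
\end{pf}

\section{The Laplacian of the K\"ahler covering}

In this Section there are no assumptions on the curvature.

\subsection{An operator of index zero}

Let $\Box:=\db\db^*+\db^*\db$ be the Dolbeault Laplacian of $\tg$. It commutes
with $\db$. Since $\tg$ is K\"ahler, $2\Box$ is the de Rham Laplacian, so
$\Box$ also commutes with complex conjugation. Denote by $A^q$ the space of
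smooth $(0,q)$-forms on $M$, and let
\[
\HH^q:=\{\alpha\in A^q\mid\Box\alpha=0\}.
\]
Multiplying a metric by a constant $c$ multiplies $\db^*$ and $\Box$ by
$c^{-1}$. By \eqref{chi}, the operators $e^{-f}\db^*$ and $e^{-f}\Box$
therefore commute with $\Gamma$. They define differential operators on $M$,
\[
D_q:=e^{-f}\db^*:\ A^q\longrightarrow A^{q-1},\qquad
P_q:=e^{-f}\Box:\ A^q\longrightarrow A^q ,
\]
and $\ker P_q=\HH^q$.

\begin{claim}\label{index}
We have $\dim\coker P_q=\dim\HH^q<\infty$. Moreover, $\HH^0=\C$.
\end{claim}

\begin{pf}
An elliptic operator on a compact manifold, acting on smooth sections, has
finite-dimensional kernel and cokernel, and its index depends only on its
principal symbol \cite[Chapter III, \S\S5, 7]{LM}. The symbol of $P_q$ is
$\frac12e^{-f}|\xi|^2_{\tg}\operatorname{Id}=\frac12|\xi|_g^2\operatorname{Id}$.
This is also the symbol of the Dolbeault Laplacian of $(M,g)$, which is
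self-adjoint. Hence $P_q$ has index zero.

The real and imaginary parts of an element of $\HH^0$ are harmonic functions
on $\tM$. They attain their maxima because $M$ is compact, so they are
constant.
\end{pf}

\subsection{A bound for the cohomology of the structure sheaf}

\begin{proposition}\label{bound}
For any compact LCK manifold $M$ and any $q\geq1$,
\[
\dim H^q(\calo_M)\leq\dim\HH^q+\dim\HH^{q-1}.
\]
\end{proposition}

\begin{pf}
Let $Z\subset A^q$ be the space of $\db$-closed forms, and let $Z_0$ be the kernel
of the map $Z\to\coker P_{q-1}$ induced by $D_q$. By Claim \ref{index}, the
codimension of $Z_0$ in $Z$ is at most $\dim\HH^{q-1}$.

If $\alpha\in Z_0$, then $\db^*\alpha=\Box\beta$ for some $\beta\in A^{q-1}$.
Using $\db\alpha=0$, we find
\[
\Box(\alpha-\db\beta)=\db\db^*\alpha-\db\,\Box\beta=0 .
\]
So every form in $Z_0$ is $\db$-cohomologous on $M$ to a form in $\HH^q$. The
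image of $Z_0$ in $H^q(\calo_M)=Z/\db A^{q-1}$ thus has dimension at most
$\dim\HH^q$ and codimension at most $\dim\HH^{q-1}$.
\end{pf}

\section{Vanishing theorems}

Throughout this Section, $M$ is a compact LCK manifold such that
\begin{equation}\label{hyp}
\theta\text{ is not exact,}\qquad \Ric(\tg)\geq0 .
\end{equation}

\subsection{Vanishing for harmonic forms}

We use the Bochner formula for $(q,0)$-forms on a K\"ahler manifold:
\begin{equation}\label{bochner}
2\Box\eta=\nabla^*\nabla\eta+\Ric(\eta).
\end{equation}
Here the Ricci endomorphism of $\Lambda^{1,0}$ is extended to
$\Lambda^{q,0}$ as a derivation; in particular, it is non-negative if
$\Ric\geq0$. To check \eqref{bochner}, take a unitary frame $e_j$ of $T^{1,0}$.
Since $\db^*\eta=0$ for reasons of type, we have
\[
\Box\eta=-\sum_j\nabla^2_{e_j,\bar e_j}\eta,\qquad
\nabla^*\nabla\eta=-\sum_j
\big(\nabla^2_{e_j,\bar e_j}+\nabla^2_{\bar e_j,e_j}\big)\eta .
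\]
So $2\Box-\nabla^*\nabla$ is the curvature derivation
$-\sum_jR(e_j,\bar e_j)$, which acts on $\Lambda^{1,0}$ as $\Ric$.

\begin{proposition}\label{harm}
Under the assumptions \eqref{hyp}, $\HH^q=0$ for $1\leq q\leq n-1$.
\end{proposition}

\begin{pf}
Let $\alpha\in\HH^q$, and put $\eta:=\bar\alpha$, $u:=|\eta|$. Then $\eta$ is a
$(q,0)$-form with $\Box\eta=0$. Where $u>0$, formula \eqref{bochner} gives
\[
u\Delta u+|du|^2=\tfrac12\Delta|\eta|^2
=|\nabla\eta|^2+\langle\Ric(\eta),\eta\rangle\geq|\nabla\eta|^2\geq|du|^2 ,
\]
the last step being the Cauchy-Schwarz inequality applied to
$u\,du=\operatorname{Re}\langle\nabla\eta,\eta\rangle$. Hence $\Delta u\geq0$
where $u>0$. The weight of $u$ is $q/2$, and $0<q/2<n-1$.
By Lemma \ref{liouville}, $u=0$.
\end{pf}

\subsection{Vanishing for holomorphic forms}

\begin{theorem}\label{holo}
Under the assumptions \eqref{hyp}, $H^0(M,\Omega^p)=0$ for all $p>0$.
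\end{theorem}

\begin{pf}
Let $\eta$ be a holomorphic $p$-form on $M$. Then $\db\eta=\db^*\eta=0$, so
$\bar\eta\in\HH^p$. If $p\leq n-1$, Proposition \ref{harm} gives $\eta=0$.

Let $p=n$. In local coordinates $\eta=h\,dz_1\wedge\dots\wedge dz_n$ with $h$
holomorphic, and $|\eta|^2$ is a constant multiple of
$|h|^2/\det(\tg_{j\bar k})$. Away from the zeros of $\eta$, the form
\[
dd^c\log|\eta|=-\sqrt{-1}\,\partial\db\log\det(\tg_{j\bar k})
\]
is the Ricci form of $\tg$, and is non-negative. Therefore
$u:=|\eta|^{1/n}=\exp(\frac1n\log|\eta|)$ satisfies $\Delta u\geq0$ where
$u>0$. Its weight is $1/2$, and $1/2<n-1$. By Lemma \ref{liouville}, $\eta=0$.
\end{pf}

\subsection{The structure sheaf and the first Betti number}

\begin{theorem}\label{coho}
Under the assumptions \eqref{hyp}, $H^q(\calo_M)=0$ for $q>1$, and
$\dim H^1(\calo_M)=b_1(M)=1$.
\end{theorem}

\begin{pf}
We have $\HH^0=\C$ by Claim \ref{index}, and $\HH^1=\dots=\HH^{n-1}=0$ by
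Proposition \ref{harm}. Proposition \ref{bound} now gives
\[
\dim H^1(\calo_M)\leq1,\qquad H^q(\calo_M)=0\quad\text{for }2\leq q\leq n-1 .
\]
By Serre duality, $H^n(\calo_M)$ is dual to $H^0(M,\Omega^n)$, which is zero by
Theorem \ref{holo}.

Finally, the map $H^1(M,\C)\to H^1(\calo_M)$, $[a]\mapsto[a^{0,1}]$, is
injective. Indeed, if $da=0$ and $a^{0,1}=\db h$, then $a-dh$ is a closed
$(1,0)$-form. Such a form is holomorphic, so it vanishes by Theorem \ref{holo}.
Since $[\theta]\neq0$, we obtain
\[
1\leq b_1(M)\leq\dim H^1(\calo_M)\leq1 .
\]
This proves Theorem \ref{coho} and completes the proof of Theorem \ref{main}.
\end{pf}

\section{Appendix. Counterexamples at the endpoints}

Neither endpoint can be added to the interval $0<k<n-1$ in
Lemma \ref{liouville}. Take the Hopf manifold from the Introduction, so that
$\tM=\C^n\setminus0$ with the flat metric. The positive functions $1$ and
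$|z|^{2-2n}$ are harmonic, and their weights are $0$ and $n-1$.

For $n=2$, the second function gives a non-zero element
$|z|^{-2}d\bar z_1\wedge d\bar z_2$ of $\HH^2$. Thus Proposition \ref{harm}
does not extend to $q=n=2$, and this is why the top degree was treated
separately.

{\small
\begin{thebibliography}{AI2}

\bibitem[AI1]{AI1} B. Alexandrov, S. Ivanov, {\em Vanishing theorems on
Hermitian manifolds}, Diff. Geom. Appl. 14 (2001), 251--265;
arXiv:math/9901090.

\bibitem[AI2]{AI2} B. Alexandrov, S. Ivanov, {\em Weyl structures with positive
Ricci tensor}, arXiv:math/9902033.

\bibitem[G1]{G1} P. Gauduchon, {\em Le th\'eor\`eme de l'excentricit\'e nulle},
C. R. Acad. Sci. Paris S\'er. A 285 (1977), 387--390.

\bibitem[G2]{G2} P. Gauduchon, {\em La 1-forme de torsion d'une vari\'et\'e
hermitienne compacte}, Math. Ann. 267 (1984), 495--518.

\bibitem[G3]{G3} P. Gauduchon, {\em Structures de Weyl-Einstein, espaces de
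twisteurs et vari\'et\'es de type $S^1\times S^3$}, J. Reine Angew. Math. 469
(1995), 1--50.

\bibitem[K]{K} N. Klemyatin, {\em Dolbeault cohomology of compact complex
manifolds with an action of a complex Lie group}, arXiv:1909.04075.

\bibitem[LM]{LM} H. B. Lawson, M.-L. Michelsohn, {\em Spin Geometry},
Princeton University Press, 1989.

\bibitem[MP]{MP} A. Moroianu, M. Pilca, {\em Conformal vector fields on lcK
manifolds}, arXiv:2106.06851.

\bibitem[OV]{OV} L. Ornea, M. Verbitsky, {\em Principles of Locally Conformally
K\"ahler Geometry}, arXiv:2208.07188.

\bibitem[PS]{PS} H. Pedersen, A. Swann, {\em Einstein-Weyl geometry, the Bach
tensor and conformal scalar curvature}, J. Reine Angew. Math. 441 (1993),
99--113.

\bibitem[T]{T} K. Tsukada, {\em Holomorphic forms and holomorphic vector fields
on compact generalized Hopf manifolds}, Compositio Math. 93 (1994), 1--22.

\bibitem[V]{V} M. Verbitsky, {\em Vanishing theorems for locally conformal
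hyperk\"ahler manifolds}, arXiv:math/0302219.

\bibitem[Y]{Y} S.-T. Yau, {\em Some function-theoretic properties of complete
Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J.
25 (1976), 659--670.

\end{thebibliography}
}

\end{document}
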